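\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\phi}{\varphi}
\title{Fronts of non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study wave fronts of non-negative curvature with singular points of
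arbitrary type. For surfaces, we show that the singular curvature is a
locally finite non-positive measure which satisfies the Gauss-Bonnet
formula. For a closed front in $\R^3$, it vanishes only if the front is
convex. In dimension $n\ge3$, we show that every complete front in
$\R^{n+1}$ with non-negative sectional curvature and non-empty singular
set consists of convex hypersurfaces joined along facets and at vertices.
In particular it has no swallowtails, and if it is closed, its domain is
a sphere or a connected sum of copies of $S^1\times S^{n-1}$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $M^n$ be a connected oriented manifold and $(N^{n+1},g)$ an oriented
Riemannian manifold with Levi-Civita connection $D$. A $C^\infty$-map
$f\colon M^n\to N^{n+1}$ is a {\em front\/} if it has a unit normal
vector field $\nu$ such that $d\sigma^2:=|df|^2+|D\nu|^2$ is positive
definite. Its {\em second fundamental form\/} is the symmetric tensor
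$h:=-g(df,D\nu)$, and its {\em singular set\/} $\Sigma_f$ is the set where
$f$ is not an immersion. The front is {\em complete\/} if $\Sigma_f$ is
compact and $|df|^2$ agrees with a complete Riemannian metric outside a
compact set. In that case $d\sigma^2$ is complete.

{\em We assume throughout that the regular points are dense.} Without this,
a hypothesis on the curvature may be empty: the unit normal bundle of a
submanifold of codimension two projects to a front with no regular points.

For $n=2$, Saji, Umehara and Yamada \cite{SUY1} introduced the singular
curvature $\kappa_s$ of cuspidal edges. It appears in Kossowski's
formula \cite{Ko} for compact fronts,
\begin{equation}\tag{1}\label{eq:GB}
 \int_{M^2}K\,dA+2\int\kappa_s\,ds=2\pi\chi(M^2),
\end{equation}
which they extended to fronts with peaks. They proved that
$\kappa_s\le0$ along a non-degenerate singular curve if the extrinsic
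curvature $K_{\ext}$ is non-negative \cite[Theorem 3.1]{SUY1}.
For positively curved fronts in $\R^{n+1}$ $(n\ge3)$ with only cuspidal
edges, they proved that the singular submanifold has non-negative
curvature \cite[Theorem 5.1]{SUY1}. Later they showed that non-negative
sectional curvature makes all singular principal curvatures of a cuspidal
edge non-positive \cite{SUY2}. Finer results for surfaces are in
\cite{MSUY,T}. These sign theorems are local, and they concern
non-degenerate singular points. There are also versions of
\eqref{eq:GB} for surfaces with boundary \cite{DZ} and for
$D_4^\pm$-singularities \cite{S1,S2}.

Our aim is to remove all hypotheses on the type of the singular points,
and in higher dimensions to determine the fronts themselves.
For surfaces we shall prove that
{\it if $K_{\ext}\ge0$, then $\kappa_s\,ds$ is a locally finite
non-positive measure for which \eqref{eq:GB} holds, whatever the
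singularities are\/} (Theorem~\ref{thm:sign}). Hence a compact front with
$K_{\ext}\ge0$ satisfies
\begin{equation}\tag{2}\label{eq:CV}
 \int_{M^2}K\,dA\ge2\pi\chi(M^2).
\end{equation}
In $\R^3$, equality holds exactly for convex surfaces
(Theorem~\ref{thm:equality}).

For $n\ge3$, the sign of the singular curvature reflects a global
rigidity. Our main result is that
{\it a complete front in $\R^{n+1}$ of non-negative sectional curvature
with $\Sigma_f\neq\emptyset$ consists of boundaries of convex bodies,
joined along common facets and at common vertices\/}
(Theorem~\ref{thm:main}). Thus its cuspidal edges lie on closed convex
hypersurfaces of hyperplanes, and swallowtails cannot occur.
We also find all closed manifolds which carry such fronts
(Corollary~\ref{cor:topology}). For immersions, the corresponding
convexity theorem is due to Sacksteder \cite{Sa}. For fronts, the closest
global result known to us is Honda's theorem \cite{H} that complete flat
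fronts of dimension $n\ge3$ have no singular points.
Theorem~\ref{thm:main} fails for $n=2$, and also if only $d\sigma^2$ is
assumed to be complete (Example~\ref{ex:deltoid}). We do not classify
fronts with non-compact singular set.

Section~\ref{sec:sign} treats surfaces. In Section~\ref{sec:h} we
determine the set where $h$ changes sign. Section~\ref{sec:main} contains
the structure theorem, its consequences and examples, and
Section~\ref{sec:equality} the case of equality in \eqref{eq:CV}.

\section{The singular curvature measure}\label{sec:sign}
Let $f\colon M^2\to(N^3,g)$ be a front and $\mu_g$ the volume element of
$N^3$. In positive coordinates $(u,v)$ we set
\[
 \lambda:=\mu_g(f_u,f_v,\nu),\quad d\hat A:=\lambda\,du\wedge dv,\quad
 dA:=|\lambda|\,du\wedge dv,\quad M_\pm:=\{\pm\lambda>0\}.
\]
A singular point is {\em non-degenerate\/} if $d\lambda\ne0$ there.
The connection form $\omega=g(De_1,e_2)$ of a positive orthonormal frame
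of $\E:=\nu^\perp$ satisfies $d\omega=-K\,d\hat A$. In particular,
$K\,d\hat A$ extends smoothly to $M^2$.

Since $h$ is symmetric, $df-\sqrt{-1}D\nu$ is a unitary matrix in
orthonormal bases of $(T_pM^2,d\sigma^2)$ and $\E_p$. A unitary matrix
becomes diagonal after multiplication on both sides by real orthogonal
matrices. So there are orthonormal bases $(X_1,X_2)$ and $(e_1,e_2)$, the
latter positive, with $df(X_i),D_{X_i}\nu\in\R e_i$. Near a point where
$df$ has rank one, the eigenvalues of $|df|^2$ with respect to
$d\sigma^2$ are simple. There the bases can be chosen smoothly, and
\begin{equation}\label{eq:frame}
 df=\theta^1e_1+\rho\,\theta^2e_2,\qquad
 -D\nu=k\,\theta^1e_1+\theta^2e_2
\end{equation}
for a coframe $(\theta^1,\theta^2)$ and smooth functions $\rho$, $k$.
Then $h=k(\theta^1)^2+\rho(\theta^2)^2$ and $K_{\ext}=k/\rho$.
We call the connection form of this frame the {\em principal connection
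form}. We denote by $\Sigma^*$ the set of points of rank one at which $h$
vanishes exactly to first order, that is, $k=\rho=0$ and
$(dk,d\rho)\neq(0,0)$.

\begin{theorem}[Sign of the singular curvature]\label{thm:sign}
Let $f\colon M^2\to(N^3,g)$ be a front. Suppose that each point of $M^2$
has a neighborhood in which $K_{\ext}$ is bounded below.
\begin{enumerate}
\item The form $K\,dA$ extends continuously to $M^2$. The set $\Sigma^*$
 is a $1$-dimensional submanifold, not necessarily closed, which contains
 all non-degenerate singular points and locally separates $M_+$ from $M_-$.
\item Orient $\Sigma^*$ with $M_+$ on its left, and define $\kappa_s\,ds$
 to be the restriction of the principal connection form to $\Sigma^*$.
 This agrees with the singular curvature measure of \cite{SUY1} on
 cuspidal edges, and it is absolutely integrable over each compact subset
 of $M^2$. If $M^2$ is compact, \eqref{eq:GB} holds, with the second
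 integral taken over $\Sigma^*$.
\item If $K_{\ext}\ge0$, then $\kappa_s\,ds\le0$. In particular,
 \eqref{eq:CV} holds if $M^2$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(1)} and of the sign in {\rm(3)}]
We set $\Gamma:=\overline{M_+}\cap\overline{M_-}$. Let $\varepsilon$ be
$\pm1$ on $\overline{M_\pm}\setminus\Gamma$ and $0$ on $\Gamma$. It is
locally constant outside $\Gamma$.

At a point where $df=0$, the smooth function
$K_{\ext}\lambda=\mu_g(D_u\nu,D_v\nu,\nu)$ is non-zero while $\lambda=0$.
The lower bound then forces $K_{\ext}>0$ nearby, so the point is not in
$\Gamma$.

Near a point of rank one we use \eqref{eq:frame}. Reversing the
orientation of $M^2$ locally does not affect $\kappa_s\,ds$, so we may
assume that $\theta^1\wedge\theta^2$ is positive. If $K_{\ext}\ge-c$,
we put
\[
 a:=k+c\rho,\qquad \tau:=a+\rho.
\]
Then $\varepsilon\rho=|\rho|$ and $\varepsilon a=|a|$, and $a=\rho=0$ on
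$\Gamma$. By the Gauss equation, $K\,d\hat A$ vanishes on $\Gamma$. Thus
$\varepsilon K\,d\hat A$ is the continuous extension of $K\,dA$.

A zero of $a$ or $\rho$ at which the same function has non-zero
differential lies in $\Gamma$, and hence in $\Sigma^*$. Since
$|\tau|=|a|+|\rho|$, at each point of $\Sigma^*$ we have $d\tau\ne0$,
and $da$, $d\rho$ are non-negative multiples of $d\tau$. So $\Sigma^*$ is
locally the regular curve $\{\tau=0\}$, which proves (1).

The absence of torsion and the Codazzi equation give
\[
 d\theta^1=\rho\,\omega\wedge\theta^2,\qquad
 d(\rho\theta^2)=\theta^1\wedge\omega,\qquad
 d(k\theta^1)\equiv\omega\wedge\theta^2\pmod\rho,
\]
because the term $R(f_u,f_v)\nu$ coming from the curvature of $N^3$ is
divisible by $\rho$. Choose coordinates such that $\theta^1=\alpha_1du$
and $\theta^2=\alpha_2dv$ with $\alpha_i>0$, and set
$\alpha:=\alpha_1/\alpha_2$. Then
\begin{equation}\label{eq:omega}
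 \omega=-\alpha k_v\,du+\alpha^{-1}\rho_u\,dv+\rho\,\eta
\end{equation}
for a smooth $1$-form $\eta$. The positive direction of $\Sigma^*$ is
$\tau_v\partial_u-\tau_u\partial_v$, and so
\begin{equation}\label{eq:signs}
 a_v\,du\ge0,\qquad \rho_v\,du\ge0,\qquad \rho_u\,dv\le0
 \qquad\text{along $\Sigma^*$}.
\end{equation}
If $K_{\ext}\ge0$, we can take $c=0$, and then $\omega\le0$ along
$\Sigma^*$.
\end{proof}

The set $\Gamma$ may be far from a curve, so Stokes' theorem does not
apply to $M_\pm$. We prepare a substitute, which rests on the
one-dimensional case of Kato's inequality \cite{Ka}.

\begin{lemma}\label{lem:stokes}
In the coordinate neighborhood above, $\phi\omega$ is absolutely
integrable on $\Sigma^*$ for each smooth function $\phi$ with compact
support, and
\[
 \int\varepsilon\,d(\phi\omega)=2\int_{\Sigma^*}\phi\omega.
\]
\end{lemma}
\begin{proof}
We may assume $\phi\ge0$. Let $b$ and $\psi\ge0$ be smooth functions of
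one variable, where $\psi$ has compact support and $\varepsilon b=|b|$.
Then
\begin{equation}\label{eq:kato}
 \int\varepsilon\,(\psi b')'\,dt=-2\sum_{b(t)=0}\psi(t)|b'(t)|.
\end{equation}
In fact, the integrand vanishes at non-isolated zeros of $b$, and a
component $(t_0,t_1)$ of $\{b\ne0\}$ contributes
$-(\psi|b'|)(t_0)-(\psi|b'|)(t_1)$.

We apply \eqref{eq:kato} along the $v$-lines to $b=a$ and $b=\rho$, and
along the $u$-lines to $b=\rho$. Then we integrate in the other variable.
All simple zeros lie on $\Sigma^*$, so \eqref{eq:signs} yields
\[
 \iint\varepsilon(\phi\alpha b_v)_v
   =-2\int_{\Sigma^*}\phi\alpha b_v\,du,\qquad
 \iint\varepsilon(\phi\alpha^{-1}\rho_u)_u
   =2\int_{\Sigma^*}\phi\alpha^{-1}\rho_u\,dv.
\]
Each integrand on the right has one sign, so it is absolutely integrable.
Since $k=a-c\rho$, this accounts for the first two terms of
\eqref{eq:omega}. The last term vanishes on $\Sigma^*$, and
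$\int\varepsilon\,d(\phi\rho\eta)=\int d(\phi|\rho|\eta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}\,{\rm(2)}]
Along a cuspidal edge $\gamma$ with $M_+$ on its left, the velocity of
$\hat\gamma=f\circ\gamma$ is a multiple of $e_1$. Hence
$\mu_g(\hat\gamma',\hat\gamma'',\nu)/|\hat\gamma'|^2=\omega(\gamma')$,
and the left-hand side is $\kappa_s|\hat\gamma'|$ as defined in
\cite{SUY1}. Integrability follows from Lemma~\ref{lem:stokes}.

Outside $\Gamma$, the conditions $JX_i=\pm e_i$ and $\det J=\varepsilon$
define an isometry $J\colon TM^2\to\E$, uniquely and smoothly up to sign.
This is clear near points of rank one. Near regular points, $\pm J$ is
the orthogonal factor in the polar decomposition of $df$. Near points of
rank zero it is that of $D\nu$.

Let $M^2$ be compact. Take a line field $\ell$ with finitely many
singularities which equals $\R X_1$ near $\Gamma$. Then $J\ell=\R e_1$
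near $\Gamma$, so $J\ell$ extends smoothly across $\Gamma$. The connection
form $\omega$ of the positive frame whose first vector spans $J\ell$ is
defined outside the singularities of $\ell$, and is principal near
$\Gamma$. Let $\phi$ be a function equal to $1$ near $\Gamma$, with
support close to $\Gamma$. The integral of $\varepsilon\omega$ over a
small circle around a singularity of $\ell$ tends to $2\pi$ times its
index. By Lemma~\ref{lem:stokes} and the Poincar\'e-Hopf theorem,
\[
 \int_{M^2}K\,dA
 =-\int\varepsilon\,d(\phi\omega)
  -\int\varepsilon\,d\bigl((1-\phi)\omega\bigr)
 =-2\int_{\Sigma^*}\omega+2\pi\chi(M^2).\qedhere
\]
\end{proof}

\begin{remark}
If $K_{\ext}\ge\delta>0$, then at a non-degenerate singular point $dk$ is
a positive multiple of $d\rho$. So \eqref{eq:omega} also gives the strict
inequality in \cite[Theorem 3.1]{SUY1}. Rescaled pseudospheres show that
no negative lower bound on $K_{\ext}$ implies (3).
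\end{remark}

\section{Behavior of the second fundamental form}\label{sec:h}
In this section, $f\colon M^n\to\R^{n+1}$ $(n\ge2)$ is a front of
non-negative sectional curvature whose singular set is compact (and
nowhere dense). We do not use connectedness or orientability of $M^n$.
By the Gauss equation and continuity, the curvature condition means that
$h$ is semi-definite at every point. We set
\[
 Z:=\{h=0\},\quad P:=\{h\ge0\}\setminus Z,\quad
 Q:=\{h\le0\}\setminus Z,\quad \T:=\overline P\cap\overline Q\cap\Sigma_f.
\]
The sets $P$, $Q$ are open, and $\T$ is a compact subset of $Z$. Let
$Z_r$ and $\T_r$ be the parts of $Z$ and $\T$ where $df$ has corank $r$.

At $p\in Z_r$, the images of $df$ and $d\nu$ are orthogonal. Since $f$ is
a front, their dimensions are $m:=n-r$ and $r$. We identify them with the
first two factors of $\R^{n+1}=\R^m\times\R^r\times\R$, with
$\nu(p)=(0,0,1)$. After a translation we may assume $f(p)=0$. Write
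$f=(x,\xi,z)$, and write $\nu$ as a positive multiple of $(-\zeta,-y,1)$.
Then $(x,y)$ are coordinates centered at $p$, and the generating function
$w:=z-y\cdot\xi$ (cf.\ \cite{AGV}) satisfies
$dw=\zeta\cdot dx-\xi\cdot dy$. Hence
\begin{equation}\label{eq:box}
\begin{gathered}
 f=(x,\,-w_y,\,w-y\cdot w_y),\qquad \nu=\delta^{-1}(-w_x,-y,1),\\
 h=\delta^{-1}\bigl(w_{xx}(dx,dx)-w_{yy}(dy,dy)\bigr),
\end{gathered}
\end{equation}
where $\delta>0$ and the $2$-jet of $w$ vanishes at $p$.

We call such a coordinate neighborhood $X\times Y$, where $X$ and $Y$ are
balls, a {\em box\/} of type $(m,r)$. In a box, the sets $P$, $Z$, $Q$ are
given by the sign of
\[
 \tau:=\Delta_xw-\Delta_yw,
\]
and all points of $Z$ have corank $r$. Thus each $Z_r$ is open and closed
in $Z$, and it is nowhere dense in $M^n$ if $r\ge1$. We call
$X\times\{y\}$ an {\em $x$-slice\/} and $\{x\}\times Y$ a
{\em $y$-slice}. A slice is {\em mixed\/} if it meets both $P$ and $Q$.
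This is an open condition on the slice. We shall use the
Kuratowski-Ulam theorem in the following form: a closed nowhere dense set
meets a residual family of slices in nowhere dense sets.

The first two parts of the next lemma are local variants of Sacksteder's
results on flat points \cite{Sa}. For a recent proof of his theorem, see
\cite[Appendix A]{X}.

\begin{lemma}\label{lem:convex}
Let $\phi$ be a smooth function on a ball $X\subset\R^m$ whose Hessian
$D^2\phi$ is semi-definite at each point.
\begin{enumerate}
\item Each component of $X\setminus\overline{\{\Delta\phi<0\}}$ is convex.
\item Let $A\subset X$ be open and convex, with $D^2\phi\ge0$ on $A$ and
 $D^2\phi=0$ on $X\cap\partial A$. Let $l$ be the affine function tangent
 to $\phi$ at $q\in X\cap\partial A$. Then the {\em contact set\/}
 $\{x\in X\cap\overline A\,;\,\phi(x)=l(x)\}$ is convex and contains a
 neighborhood of $q$ in $\partial A$.
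\item Let $\rho$ be a smooth function such that $\rho\,\Delta\phi\ge0$,
 the function $\tau:=\Delta\phi+\rho$ is non-zero on a dense set, and
 $D^2\rho=0$ on the interior of $\{D^2\phi=0\}$. Then each component $A$
 of $X\setminus\overline{\{\tau<0\}}$ is convex. Near each of its points
 in $X$, the boundary $\partial A$ coincides with a hyperplane $H$, and
 $X\cap H\subset\partial A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\chi$ be the characteristic function of $\{\Delta\phi<0\}$.
Since $D^2\phi$ vanishes on the boundary of this set, $\chi D^2\phi$ is
locally Lipschitz. Its derivative is almost everywhere $\chi D^3\phi$,
which is symmetric. So $\chi D^2\phi=D^2\phi_-$ for a concave function
$\phi_-$. On a component $A$, the function $\phi_-$ equals an affine
function $l$. The set $\{\phi_-=l\}=\{\phi_-\ge l\}$ is convex. Its
interior contains $A$ and misses $\overline{\{\Delta\phi<0\}}$, so it
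equals $A$.

(2) The contact set is convex because $\phi-l$ is convex and non-negative
on $X\cap\overline A$. Near $q$, the boundary $\partial A$ is a Lipschitz
graph, along which $d\phi$ is constant.

(3) Let $A'\supset A$ be a component as in (1). In $A'$ we have
$\{\tau<0\}=\{\rho<0\}$. On this open set $D^2\phi=0$, so $\rho$ is
locally affine there. Hence $\rho\ge0$ on a segment in $A'$ whenever
$\rho\ge0$ at its ends. So $A'\cap\{\tau\ge0\}$ is convex, and its
interior is $A$.

On $X\cap\partial A$ we have $D^2\phi=0$ and $\rho=0$. Let $V$ be a
neighborhood in $\partial A$ as in (2). If $V$ is not contained in a
hyperplane, then its convex hull has interior points. On this hull $\phi$
is affine, and hence so is $\rho$. As $\rho=0$ on $V$, we get $\tau=0$ on
an open set, a contradiction. Thus $X\cap\partial A$ is locally a
hyperplane. The points of $X\cap H$ near which $\partial A=H$ therefore
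form an open and closed subset of $X\cap H$.
\end{proof}

\begin{lemma}\label{lem:top}
The set $\T_n$ is empty.
\end{lemma}
\begin{proof}
Near $Z_n$, the map $\nu$ is a local diffeomorphism to $S^n$, and we use
the induced metric. In a box of type $(0,n)$, straight lines are
geodesics, and Lemma~\ref{lem:convex}\,(3) applies with $\phi=-w$ and
$\rho=0$.

Suppose $\T_n\ne\emptyset$. Then there is a unit speed geodesic $\gamma$
along which $M^n\setminus\overline Q$ contains small open half-balls,
whose flat sides lie in $Z_n\cap\overline Q$ and contain $\gamma$ locally.
Since $Z_n$ is compact, $\gamma$ has a limit in $Z_n$ at any finite end of
its parameter interval. By Lemma~\ref{lem:convex}\,(3) in a box at this
limit, $\gamma$ continues with the same property. So we may assume that
it is defined on $[0,\pi]$. Since $df=0$ on $Z_n$, the map $f$ is constant
on $\gamma$.

Let $c$ be a unit speed geodesic from $\gamma(0)$ into the half-ball
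there, making a small angle with $\gamma$. It stays in the half-balls for
$0<t<\pi$, and $c(\pi)=\gamma(\pi)$. Along $c$ we have
$\nu(c(0))=\nu\cos t-\nu'\sin t$, and so
\[
 0=\inner{f(c(\pi))-f(c(0))}{\nu(c(0))}=\int_0^\pi h(c',c')\sin t\,dt.
\]
The integrand is non-negative. We can choose $c$ to pass through a regular
point, where $h$ is positive definite. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:y}
In a box with $r\ge2$, no $y$-slice is mixed.
\end{lemma}
\begin{proof}
The component $x$ of $f$ is defined on all of $M^n$. If some $y$-slice is
mixed, we can find a mixed slice $\{x_0\}\times Y$ such that $x_0$ is a
regular value of $x\colon M^n\to\R^m$ and $\Sigma_f$ is nowhere dense in
$S:=x^{-1}(x_0)$. Let $\tilde f$ and $\nu_2$ be the $\R^{r+1}$-components
of $f|_S$ and $\nu|_S$.

At a point of $S$, no non-zero vector of $\R^m\times\{0\}$ is orthogonal
to the image of $df$. Hence $\nu_2\neq0$, and $\tilde\nu:=\nu_2/|\nu_2|$
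is a unit normal of $\tilde f$. Suppose that $d\tilde f(v)=0$ and
$d\tilde\nu(v)=0$. Then $df(v)=0$, and $d\nu(v)-t\nu\in\R^m\times\{0\}$
for some $t$. This vector is orthogonal to the image of $df$ because $h$
is symmetric. So it vanishes, which gives $d\nu(v)=0$ and $v=0$.

Thus $\tilde f\colon S\to\R^{r+1}$ is a front. Its singular set is compact
and nowhere dense, and its second fundamental form is $h|_S/|\nu_2|$.
On our slice this form is a positive multiple of $-w_{yy}$. It is definite
on a dense set and takes both signs. So some point of the slice is a limit
of points of both signs. There $w_{yy}=0$, that is, $d\tilde f=0$.
This contradicts Lemma~\ref{lem:top} for $\tilde f$.
\end{proof}

\begin{lemma}\label{lem:x}
In a box with $m\ge2$ and $r\ge1$, no $x$-slice is mixed.
\end{lemma}
\begin{proof}
Let $E$ be the set of points of $\T_r$ which lie on an $m$-dimensional
submanifold contained in $Z$ on which $\nu$ is constant. By
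\eqref{eq:box}, in any box such submanifolds are locally the same as the
open parts of $x$-slices contained in $Z$. Let $B$ be the closure of
$\T_r\setminus E$. It is compact.

We call $y\in Y$ {\em generic\/} if its slice meets $Z$ and the boundary
of $\{w_{xx}=0\}$ in nowhere dense sets, and $y$ is a regular value of the
projection $\{\tau=0,\ d\tau\ne0\}\to Y$. Generic values form a residual
set. For generic $y$, Lemma~\ref{lem:convex}\,(3) applies to
$\phi=w(\cdot,y)$ and $\rho=-\Delta_yw(\cdot,y)$. Indeed, a dense part of
the interior of $\{D^2\phi=0\}$ lies in the interior of $\{w_{xx}=0\}$,
where $\rho_{xx}=0$.

Suppose that $y$ is generic, $(a,y)\in P$ and $(b,y)\in Q$. We obtain a
hyperplane section $H$ of $X$ which meets the segment $[a,b]$ and
satisfies
\begin{equation}\label{eq:H}
 H\times\{y\}\subset\T_r\setminus E.
\end{equation}
We claim that $f$ is affine on it. The entries of $w_{xx}$ are bounded in
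absolute value by $|\tau|$. So at each point of $H\times\{y\}$ we have
$d(w_{xx})=d\tau\otimes\beta$ for a symmetric form $\beta$. If $e$ is
tangent to $H$, then
\[
 \tau_x\,\beta(e,e)=\partial_xw_{ee}=\partial_e(w_{xx}e)=0.
\]
By genericity, $d\tau=0$ or $\tau_x\ne0$. In both cases
$w_{eey}=\tau_y\beta(e,e)=0$. So $w$ and $w_y$ are affine on $H$, which
proves the claim.

Suppose $B\neq\emptyset$. Take a box at a point $p\in B$ where the
distance of $f$ from a fixed point attains its maximum on $B$. Every
product neighborhood $X'\times Y'$ of a point $q\in\T_r\setminus E$ has a
mixed $x$-slice. Otherwise the slice through $q$ would be a limit both of
slices on which $h\ge0$ and of slices on which $h\le0$, and $q$ would be
in $E$. So there are sets \eqref{eq:H} passing arbitrarily close to $p$.
In the limit, we find an $(m-1)$-disc in $B$ centered at $p$ on which $f$
is affine and injective. This contradicts the maximality. Hence
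$B=\emptyset$, and by \eqref{eq:H} no generic slice is mixed. Since
being mixed is an open condition, the lemma follows.
\end{proof}

\begin{proposition}[The set where $h$ changes sign]\label{prop:T}
Let $n\ge3$. Each component $T$ of $\T$ is a compact hypersurface. It has
a neighborhood $I\times T$, with $I$ an open interval, which meets $\T$ in
$I_0\times T$ for a closed nowhere dense set $I_0\subset I$. Moreover, one
of the following holds.
\begin{enumerate}
\item $T\subset Z_1$ is locally an $x$-slice, $\nu$ is constant on $T$,
 and $T$ is isolated in $\T$.
\item $T\subset Z_{n-1}$ is locally a $y$-slice, and $f$ is constant on
 $T$. If $T$ is not isolated, $\nu$ maps it diffeomorphically onto a great
 $(n-1)$-sphere.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a box with $r\ge1$. If $m\ge2$, the projections $Y_\pm$ of $P$
and $Q$ to $Y$ are disjoint open sets by Lemma~\ref{lem:x}. Since $Z$ is
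nowhere dense in the box, $\overline P=X\times\overline{Y_+}$ and
$\overline Q=X\times\overline{Y_-}$. So $\T=X\times Y_0$ with $Y_0$
nowhere dense. If $r\ge2$, Lemma~\ref{lem:y} gives $\T=X_0\times Y$ with
$X_0$ nowhere dense. No non-empty set has both forms. With
Lemma~\ref{lem:top}, this shows $\T=\T_1\cup\T_{n-1}$.

Let $r=1$. If $y\in Y_0$ is not isolated, then $w_{xx}=w_{xxy}=0$ on its
slice, so $f$ is affine there. The union of such slices, over all boxes,
is compact, and $|f|$ has no maximum on it. Hence it is empty, and $\T_1$
is a compact hypersurface.

Let $m=1$. The $y$-slices in $\T$ fit together into leaves, on which $f$
is constant and $\nu$ is an immersion. The leaves are complete for
$|d\nu|^2$ since $\T$ is compact. The property that $x\in X_0$ is not
isolated is constant along a leaf $T$. If it holds, then $w_{xyy}=0$
on $T$. By \eqref{eq:box}, $\nu|_T$ is then totally geodesic and the image
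of $df$ is a fixed line $\R e$. So $\nu|_T$ is a covering of a great
$(n-1)$-sphere, and hence a diffeomorphism onto it. The function
$\inner fe$ is a submersion near $T$ and is constant on every leaf. Its
level sets give the product neighborhood.

Outside these neighborhoods, $\T$ is a compact hypersurface. It is
two-sided, because it locally separates $P$ from $Q$.
\end{proof}

\section{The structure of complete fronts}\label{sec:main}
By a {\em convex body\/} we mean a closed convex set $\K\subset\R^{n+1}$,
possibly unbounded, which has interior points and contains no line. Let
$\N(\K)$ be the set of pairs $(x,v)$ such that $x\in\partial\K$ and $v$ is
an inner unit normal of $\K$ at $x$. The map $(x,v)\mapsto x-v$ is a
homeomorphism from $\N(\K)$ onto the boundary of the $1$-neighborhood of
$\K$. A {\em facet disc\/} in $\N(\K)$ is the product of a compact
$n$-dimensional face with its normal. A {\em vertex disc\/} is the product
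of a point with the set of all its inner unit normals, provided that this
set has interior points in $S^n$.

\begin{theorem}[Decomposition into convex bodies]\label{thm:main}
Let $f\colon M^n\to\R^{n+1}$ $(n\ge3)$ be a complete front of non-negative
sectional curvature with $\Sigma_f\ne\emptyset$. Then the components of
the compact set $\T$ {\rm(}which may be empty{\rm)} are embedded
$(n-1)$-spheres, and the following hold.
\begin{enumerate}
\item For each component $\Omega$ of $M^n\setminus\T$, there are a sign
 $\varepsilon$ and a convex body $\K$ such that $(f,\varepsilon\nu)$ maps
 $\Omega$ homeomorphically onto the complement in $\N(\K)$ of finitely
 many disjoint facet discs and vertex discs. The components of
 $\partial\Omega$ are isolated in $\T$ and correspond to the boundaries of
 these discs.
\item Each isolated sphere borders two components with opposite signs.
 Either their bodies lie on opposite sides of a common facet, or they have
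 a common vertex at which their normal cones are opposite.
\item Near a non-isolated sphere, the pair $(M^n,\T)$ has the form
 $(I,I_0)\times S^{n-1}$, and $f$ maps each sphere of $\T$ to a point.
\end{enumerate}
\end{theorem}

We shall use the following classical results.

\begin{fact}[Sacksteder \cite{Sa}, do Carmo-Warner \cite{CW}]\label{fact:CW}
Let $T$ be a compact connected orientable manifold of dimension $d\ge2$.
A smooth immersion $T\to\R^{d+1}$ with semi-definite second fundamental
form embeds $T$ as the boundary of a compact convex set. Such an immersion
$T\to S^{d+1}$ embeds $T$ either as a great sphere or as the boundary of a
convex set in an open hemisphere.
\end{fact}

\begin{fact}[van Heijenoort \cite{vH}, Jonker-Norman \cite{JN}]\label{fact:JN}
Let $F\colon W^n\to\R^{n+1}$ $(n\ge2)$ be a complete locally convex
immersion of a connected manifold, not necessarily smooth. Then either $F$
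is an embedding onto the boundary of a convex body, or $F$ is a cylinder,
that is, $W^n=W'\times\R$ and $F(p,t)=F'(p)+te$.
\end{fact}

The idea is to complete a parallel hypersurface of each piece by attaching
standard pieces to its boundary. Attaching flat pieces in this way goes
back to \cite{Sa}. For attaching convex discs, compare \cite{GX}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be a component of $M^n\setminus\overline Q$ whose closure
contains a singular point. Since $Z\cap\Sigma_f$ is nowhere dense and open
in $Z$, the set $\Omega$ meets $P$, and $\partial\Omega\subset\T\cup Z_0$.

\smallskip\noindent{\it Step 1: the boundary in $\T$.}
We cover $\T$ by finitely many neighborhoods $I\times T$ as in
Proposition~\ref{prop:T}, chosen to miss $Z_0$. For each component $J$ of
$I\setminus I_0$, the set $J\times T$ is contained in
$\overline P\setminus\overline Q$ or in $\overline Q\setminus\overline P$.
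If both ends of $J$ belong to $I_0$, it is a whole component of
$M^n\setminus\T$. There are at most two other intervals $J$. Hence
$\partial\Omega\cap\T$ consists of finitely many components of $\T$, and
$\Omega$ is a one-sided collar near each of them.

\smallskip\noindent{\it Step 2: the boundary in $Z_0$.}
Let $X$ be a box of type $(n,0)$ and $A$ a component of $\Omega\cap X$.
It is convex by Lemma~\ref{lem:convex}\,(1). We claim that
$X\cap\partial A$ is locally a hyperplane.

Suppose that this fails at $q$. Then the contact set at $q$ has interior
points, and they lie in a component $U\subset\Omega$ of the interior of
$Z_0$. The image $f(U)$ lies in a hyperplane. In any box $X'$ of type
$(n,0)$, a component of $U\cap X'$ is convex, being the intersection of a
component of $X'\setminus\overline P$ with one of
$X'\setminus\overline Q$. Thus shortest paths in the metric completion
$\hat U$ are mapped to straight segments. So $f$ identifies $\hat U$ with
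a closed convex subset of the hyperplane, and $\hat U$ maps onto
$\overline U$.

Consider a point of $\partial\hat U$ lying over some $q'\in\overline Q$.
In a box at $q'$, let $U'\subset A'$ be the corresponding components of
$U$ and $\Omega$. The contact set of $A'$ at $q'$ is convex and contains
$U'$, so its interior is $U'$. By Lemma~\ref{lem:convex}\,(2) and
invariance of domain, $\partial U'=\partial A'$ near $q'$. Hence the
points over $\overline Q$ form an open and closed subset of
$\partial\hat U$. Taking $q'=q$, we also see that $\hat U$ is not a slab,
so $\partial\hat U$ is connected. Therefore
$\partial U\subset\overline Q$ and $\Omega=U$. This is impossible because
$\Omega$ meets $P$, and the claim is proved.

It follows that the completion $\hat\Omega$ of $(\Omega,d\sigma^2)$ is a
smooth manifold with boundary, immersed in $M^n$. On a boundary component
over $Z_0$, the normal $\nu$ is constant, and $f$ is an isometry onto an
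affine $(n-1)$-plane.

\smallskip\noindent{\it Step 3: filling the boundary.}
We set $F:=f-\nu$ on $\hat\Omega$. Since $|dF|^2=d\sigma^2+2h$, it is a
complete immersion with unit normal $\nu$. Its second fundamental form
satisfies
\begin{equation}\label{eq:parallel}
 0\le-\inner{dF}{d\nu}=h+|d\nu|^2\le|dF|^2.
\end{equation}
To each boundary component $T$ we attach a piece as follows.

(a) If $T$ lies over $Z_0$, we attach the tangent half-hyperplane which is
bounded by $F(T)$ and points away from $F(\Omega)$.

(b) Let $T\subset\T_1$. At any point of $T$, take a box in which
$\Omega=\{y>0\}$. Then $w_{xxy}\ge0$ on $T$. So $f(T)$ is locally the
graph of the concave function $-w_y(\cdot,0)$ in a hyperplane, while
$dF(\partial_y)=(0,1,0)$ at the center. By Fact~\ref{fact:CW}, $F$ embeds
$T$ as the boundary of a flat convex disc, and $F(\Omega)$ leaves this
boundary in the outward direction. We attach the disc.

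(c) Let $T\subset\T_{n-1}$. Then $F(T)$ lies on the unit sphere centered
at the point $f(T)$. Take a box in which $\Omega=\{x>0\}$. Then
$w_{xyy}\le0$ on $T$. So in central projection, $F(T)$ is locally the
graph of the concave function $w_x(0,\cdot)$, while
$dF(\partial_x)=(1,0,0)$ at the center. By Fact~\ref{fact:CW}, $F$ embeds
$T$ as the boundary of a convex disc in this sphere, on the side away from
$F(\Omega)$. The disc may a priori be a hemisphere. We attach it.

We obtain a piecewise smooth $C^1$-immersion $F\colon W^n\to\R^{n+1}$ of a
manifold without boundary. Its normal $\nu$ is Lipschitz, and the
inequalities in \eqref{eq:parallel} hold on every piece. Hence $F$ is
locally convex. It is complete, since there are finitely many discs and
each half-hyperplane has a $1$-Lipschitz retraction to its boundary.
We extend $f$ to $W^n$ by $f:=F+\nu$. By \eqref{eq:box}, a disc (b) is a
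component of a fiber of $\nu$, and a disc (c) is a component of a fiber
of $f$.

\smallskip\noindent{\it Step 4: convexity of $F$.}
Suppose that $F$ is a cylinder. Then no fiber of $\nu$ has a compact
component, so no discs were attached. Hence $\Omega$ itself contains a
singular point of $f$, which is a point where $F$ has principal curvature
$1$. The same holds along the generator through this point. The generator
cannot leave $\Omega$, since $d\nu=0$ on $Z_0$. This contradicts the
compactness of $\Sigma_f$.

By Fact~\ref{fact:JN}, $F$ embeds $W^n$ as the boundary of a convex body
$\K'$. As $\K'$ contains no line, case (a) does not occur. Thus
$\partial\Omega\subset\T$, and $\Omega$ is a component of
$M^n\setminus\T$.

\smallskip\noindent{\it Step 5: convexity of $f$.}
We prove the following form of Blaschke's rolling theorem:
\begin{equation}\label{eq:roll}
 \inner{f(q)-f(p)}{\nu(p)}\ge0\qquad(p,q\in W^n).
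\end{equation}
Let $v:=\nu(p)$, and let $v^\top$ be its tangential part. Along the
trajectory of $-v^\top$ from $q$, \eqref{eq:parallel} gives
\[
 \inner Fv'=-|v^\top|^2,\qquad 0\le\inner\nu v'\le|v^\top|^2
\]
almost everywhere. So $\inner fv$ does not increase. Since
$\inner Fv\ge\inner{F(p)}v$, the function $|v^\top|^2$ is integrable.
Hence $\inner\nu v\to1$, and \eqref{eq:roll} follows, unless $\nu(q)=-v$.
On the closed set $\{\nu=-v\}$ the function $\inner fv$ is constant, so
this case follows by continuity.

Let $\K$ be the closed convex hull of $f(W^n)$. By \eqref{eq:roll}, its
closed $1$-neighborhood is contained in $\K'$. This neighborhood contains
$F(W^n)=\partial\K'$, so it equals $\K'$. The set $\K$ is not contained in
a hyperplane, since $\Omega$ meets $P$. Thus $\K$ is a convex body and
$(f,\nu)\colon W^n\to\N(\K)$ is a homeomorphism. The fibers of $f$ and
$\nu$ on $\N(\K)$ are connected, so the discs (b) and (c) are facet discs
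and vertex discs. A convex body has no opposite normals at one point, so
no disc (c) is a hemisphere. By Proposition~\ref{prop:T}, all components
of $\partial\Omega$ are isolated in $\T$.

\smallskip\noindent{\it Step 6: conclusion.}
Take any component of $M^n\setminus\T$. After replacing $\nu$ by $-\nu$ if
necessary, it contains a set $\Omega$ as above. This follows from Step 1
if $\T\ne\emptyset$. If $\T=\emptyset$, it holds because a singular point
lies outside $\overline Q$ or outside $\overline P$. By Step 4 the
component equals $\Omega$, which proves (1). On the two sides of an
isolated sphere $T$, the form $h$ has opposite signs. The convex disc
bounded by $f(T)$ in case (b), or by $\nu(T)$ in case (c), is unique.
This proves (2), and (3) is contained in Proposition~\ref{prop:T}.
\end{proof}

\begin{corollary}[Non-existence of swallowtails]\label{cor:edge}
Let $f$ be as in Theorem~\ref{thm:main}, and $p$ a non-degenerate singular
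point, that is, a simple zero of
$\lambda=\det(f_{u_1},\dots,f_{u_n},\nu)$. Then $p$ is a cuspidal edge.
It lies on a sphere in $\Sigma_f$ on which $\nu$ is constant, and which
$f$ embeds as a closed convex hypersurface of a hyperplane.
\end{corollary}
\begin{proof}
If $h\ge0$ near $p$, then $df=dF\circ(1-S)$, where the shape operator $S$
of $F=f-\nu$ satisfies $S\le1$. So $\lambda$ cannot change sign. The same
holds if $h\le0$. Hence $p\in\T$, and $p\in\T_1$ since a non-degenerate
point has corank one. The null direction $\partial_y$ is transversal to
$\T_1$, which is the criterion for a cuspidal edge
\cite[Section 5]{SUY1}. The rest was shown in Step 3\,(b).
\end{proof}

\begin{example}[Clusters of spheres]\label{ex:cluster}
Take a smooth odd function $R$ on $[-\pi/6,\pi/6]$ such that $R'(0)>0$,
$0<R\le1$ for $t>0$, and $R=1$ near $\pi/6$. Define $a(t)$, $b(t)$ by
$a'=R\cos t$ and $b'=-R\sin t$, with $(a,b)=(\sin t,\cos t)$ near $\pi/6$.
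Then $a$ is even and positive, and
\[
 f(t,\theta)=\bigl(a(t)\theta,b(t)\bigr),\qquad
 \nu=-(\theta\sin t,\cos t)\qquad(\theta\in S^{n-1})
\]
is a front with cuspidal edges along $t=0$. Its principal curvatures $1/R$
and $(\sin t)/a$ have the same sign. This neck joins two unit spheres,
each with a cap of radius $\pi/6$ removed, whose centers are at distance
$2b(0)$.

Take a finite connected subgraph of a square lattice of mesh $2b(0)$. Place
unit spheres at its vertices and necks along its edges. Since the graph is
bipartite, the result is orientable and has a global unit normal. It is a
closed front of positive sectional curvature. Its domain is the connected
sum of $j$ copies of $S^1\times S^{n-1}$, where $j$ is the first Betti
number of the graph.

If $n=2$ and we take $R=t^3$ near $0$ instead, the singular circles are
degenerate. They lie in $\Sigma^*$, and each has total singular curvature
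$-2\pi$.
\end{example}

\begin{corollary}[Topology of closed fronts]\label{cor:topology}
A closed connected oriented manifold $M^n$ $(n\ge3)$ admits a front of
non-negative sectional curvature in $\R^{n+1}$ if and only if it is
diffeomorphic to $S^n$ or to a connected sum of copies of
$S^1\times S^{n-1}$.
\end{corollary}
\begin{proof}
Example~\ref{ex:cluster} gives the existence. Conversely, by
Fact~\ref{fact:CW} we may assume $\Sigma_f\ne\emptyset$. A non-isolated
sphere of $\T$ borders no component of $M^n\setminus\T$, so it is a limit
of isolated spheres from both sides. We can therefore cut $M^n$ along
finitely many isolated spheres into closures of components $\Omega$ and
thin cylinders $J\times S^{n-1}$.

At each cut $T$, we cap both sides by the convex disc bounded by $f(T)$ or
by $\nu(T)$. A capped $\overline\Omega$ is $C^1$-diffeomorphic to
$\partial\K'$, so it is a standard sphere. In a thin cylinder, the spheres
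$\nu(\{t\}\times S^{n-1})$ are graphs over one great sphere. So its caps
are attached by the standard maps, and we again obtain a standard sphere.
The two caps at each cut are the same disc with the same boundary map.
Hence $M^n$ arises from standard spheres by connected sums and
self-connected sums, and the assertion follows since $M^n$ is orientable.
\end{proof}

\begin{example}[Infinitely many bodies]
Let $\phi$ be a smooth function with nowhere dense zeros and
$\phi\phi''\le0$. Then $f(t,\theta)=(t,\phi(t)\theta)$ is a front of
non-negative curvature on $\R\times S^{n-1}$. Start with the even
piecewise linear function which vanishes at $2^{-j}$ with slope
$(-1)^j2^{-j^2}$ $(j\ge5)$, has one corner between consecutive zeros, and
is affine for $t\ge2^{-5}$. Mollify the corner below $2^{-j}$ at scale
$2^{-4j}$, and do the same for $t<0$. All derivatives of the resulting
function tend to $0$ as $t\to0$. It gives a complete front for which case
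(3) of Theorem~\ref{thm:main} occurs.
\end{example}

\begin{example}[Necessity of the hypotheses]\label{ex:deltoid}
Consider the following improper affine map in the sense of Mart\'\i{}nez
\cite{Ma}:
\[
 f(z)=\Bigl(z+\frac{\bar z^2}2,\ \frac{|z|^2}2
      +\frac{\operatorname{Re}z^3}6-\frac{|z|^4}8\Bigr)\in\C\times\R
 \qquad(z\in\C).
\]
It is a complete front with normal direction $(-z+\bar z^2/2,1)$. Its
second fundamental form is a positive multiple of $(1-|z|^2)|dz|^2$, so
$K>0$. By the criterion of \cite{KRSUY}, it has swallowtails at the cube
roots of unity. Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:edge}
fail for $n=2$. The product of $f$ with $\R^{n-2}$ has non-negative
curvature, swallowtails, and a complete metric $d\sigma^2$. So the
compactness of $\Sigma_f$ cannot be dropped for $n\ge3$.
\end{example}

\section{Vanishing of the singular curvature}\label{sec:equality}
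Surfaces are more flexible, but the same rigidity appears when their
singular curvature vanishes.

\begin{theorem}[The case of equality]\label{thm:equality}
Let $f\colon M^2\to\R^3$ be a complete front with $K\ge0$, and suppose
that $M^2$ is compact or $\Sigma_f\neq\emptyset$. Then
$\int_{\Sigma^*}\kappa_s\,ds=0$ if and only if $(f,\nu)$ or $(f,-\nu)$ is
a homeomorphism onto $\N(\K)$ for a convex body $\K$. In particular, for
compact $M^2$ this characterizes equality in \eqref{eq:CV}.
\end{theorem}
\begin{proof}
If $f$ parametrizes a convex surface in this way, then $h$ has one sign and
$\Sigma^*=\emptyset$. Conversely, suppose that the integral vanishes. By
Fact~\ref{fact:CW}, we may assume $\Sigma_f\ne\emptyset$. It suffices to
prove $\T=\emptyset$, because the proof of Theorem~\ref{thm:main} uses
$n\ge3$ only to deal with $\T$. By Lemma~\ref{lem:top}, $\T=\T_1$.

By \eqref{eq:omega} and \eqref{eq:signs} with $c=0$, we have
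$k_v=\rho_u=0$ on $\Sigma^*$, and hence on $Z_1$. At a point of $Z_1$, the
directions $\partial_u$ and $\partial_v$ are the kernels of $d\nu$ and
$df$. So in a box of type $(1,1)$,
\begin{equation}\label{eq:third}
 w_{xxy}=w_{xyy}=0\qquad\text{on $Z$}.
\end{equation}
Let $\chi$ be the characteristic function of $Q$. By \eqref{eq:third},
$\chi\,dw_{xy}$ is a closed locally Lipschitz form, so it equals $db$ for
some function $b$. As in Lemma~\ref{lem:convex}\,(1), there is a function
$\phi$ with $\phi_{xx}=\chi w_{xx}\le0$, $\phi_{xy}=b$ and
$\phi_{yy}=\chi w_{yy}\ge0$.

On a component $A$ of $(X\times Y)\setminus\overline Q$, we have $\phi=l$
for a polynomial $l=c_0+c_1x+c_2y+c_3xy$. Then $\phi\le l$ on the
$x$-slices meeting $A$, and $\phi\ge l$ on the $y$-slices meeting $A$.
Hence $A$ is a rectangle. Suppose that it has a corner in the box. By
\eqref{eq:third}, $w$ agrees to first order with a polynomial of the same
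form along the two sides through this corner. Since $w$ is convex in $x$
and concave in $y$ on $A$, it equals this polynomial on $A$. Then
$A\subset Z_1$, which is impossible.

So $A$ is bounded by whole slices, which we call {\em walls}. They lie in
the compact set $Z_1$. On a wall, either $\nu$ or $f$ is constant, so it
continues as a wall of the same kind in every box that it meets. By
\eqref{eq:third}, $f$ is affine on walls which are $x$-slices. The maximum
argument of Lemma~\ref{lem:x}, applied to the closure of their union,
shows that there are none.

If $\T\neq\emptyset$, there is thus a wall made of $y$-slices which can be
continued indefinitely. By \eqref{eq:box} and \eqref{eq:third}, along it
$f$ is constant, say $0$, the image of $df$ is a fixed line $\R e$, and
$\nu$ runs along the unit circle $n(\theta)$ of $e^\perp$. Along an arc of
length $2\pi$, we use as coordinates $t=\inner fe$ and the angle $\theta$
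of the projection of $\nu$ to $e^\perp$. We choose the unit vector $e$ so
that $h\ge0$ for small $t\ge0$. With $\psi:=-\inner f{n(\theta)}$, we have
\[
 f=te-\psi n-\psi_\theta n',\qquad \nu\parallel n+\psi_te,
\]
and $h$ is a positive multiple of
$-\psi_{tt}\,dt^2+(\psi+\psi_{\theta\theta})\,d\theta^2$. Since
$\psi=\psi_t=0$ at $t=0$, we get $\psi\le0$ for small $t\ge0$. On the other
hand,
\[
 \psi(t,\theta)+\psi(t,\theta+\pi)
 =\int_0^\pi(\psi+\psi_{\theta\theta})(t,\theta+s)\sin s\,ds\ge0.
\]
So $\psi$ vanishes on an open set, which then consists of singular points.
This contradiction proves $\T=\emptyset$.
\end{proof}

\end{document}
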